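\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Aut}{\operatorname{Aut}}
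\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Irreducible generating tuples of every size
in $\mathrm{SL}_n(\mathbb Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The group $\SL_n(\Z)$ needs only two generators, and in each of its
quotients $\PSL_n(\mathbb F_p)$ all generating $k$-tuples are Nielsen
equivalent once $k$ is large in terms of $n$. One may ask whether the
same is true over $\Z$. We show that it fails for all $n\geq3$ and all
$k\geq3$: there are infinitely many Nielsen classes of epimorphisms
$F_k\to\SL_n(\Z)$ which are injective on every proper free factor of
$F_k$. In particular, each of these product replacement graphs has
infinitely many components, and there are arbitrarily long generating
tuples which cannot be shortened by Nielsen moves.
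\end{abstract}

\maketitle

\section{Introduction}

Write $F_k$ for the free group on $x_1,\ldots,x_k$, and $d(\Gamma)$ for
the minimal number of generators of a group $\Gamma$. We identify
generating $k$-tuples of $\Gamma$ with epimorphisms $F_k\to\Gamma$.
The \emph{Nielsen classes} of such tuples are the elements of
\[
 \Epi(F_k,\Gamma)/\Aut(F_k),
\]
or equivalently the components of the extended product replacement
graph. The orbits of the larger group $\Aut(F_k)\times\Aut(\Gamma)$ are
called \emph{$T$-systems}. A tuple is \emph{reducible} if its Nielsen
class contains a tuple with a trivial entry, that is, if the kernel of
the epimorphism contains a primitive element. Otherwise it is
\emph{irreducible}. There are two basic questions about a given group
$\Gamma$. Is every generating $k$-tuple with $k>d(\Gamma)$ reducible?
Is there only one Nielsen class, at least when $k$ is large? The first
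is usually attributed to Waldhausen. For finite simple groups and
$k\geq3$, a positive answer to the second is Wiegold's conjecture. See
\cite{Evans,LubotzkySurvey,Pak} for background.

Both answers are positive for free groups, by Nielsen's theorem, and
for closed surface groups \cite{Louder}. There are also positive results
for groups closely related to $\SL_n(\Z)$. Avni and Garion
\cite{AvniGarion} proved that $\PSL_n(\mathbb F_q)$ has one Nielsen
class of generating $k$-tuples when $k$ exceeds a bound depending only
on $n$. Cohen and Vigdorovich \cite{CohenVigdorovich} showed that every
sufficiently long Zariski dense tuple in $\SL_n(\mathbb C)$ has a
Zariski dense proper subtuple. Negative answers were given by Noskov
\cite{Noskov} and Evans \cite{Evans} for specially constructed groups,
and by Minsky and Moriah \cite{MinskyMoriah} for lattices in
$\PSL_2(\mathbb C)$ which vary with $k$. Recently, Kapovich
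\cite{Kapovich} and Yang \cite{Yang} found infinitely many Nielsen
classes of generating \emph{pairs} in automorphism groups of free
groups, in mapping class groups, and in their integral linear
quotients. Their invariant, the trace of the commutator, is particular
to $k=2$. As far as we know, neither question has been decided for
$\SL_n(\Z)$ for any $n\geq3$ and $k\geq3$.

Recall that $d(\SL_n(\Z))=2$. We answer both questions negatively in
this whole range, in the following strong form.

\begin{theorem}\label{thm:main}
For all integers $n\geq3$ and $k\geq3$, there is an epimorphism
$F_k\to\SL_n(\Z)$ which is injective on every proper free factor of
$F_k$. Such epimorphisms form infinitely many $T$-systems. In
particular, $\SL_n(\Z)$ has infinitely many Nielsen classes of
irreducible generating $k$-tuples.
\end{theorem}

Thus, after any sequence of Nielsen moves, any $k-1$ entries of one of
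these tuples form a basis of a free group. By Grushko's theorem applied
to $\PSL_2(\Z)$, there are no such tuples when $n=2$. For large $k$, the
construction also applies to $\GL_n(\Z)$, to congruence subgroups, and
to the groups $\SL_n(\Z[1/q])$.

\begin{theorem}\label{thm:general}
Let $n\geq3$, and let $\Gamma<\GL_n(\Q)$ be a finitely generated group
containing a finite-index subgroup of $\SL_n(\Z)$. Then the conclusions
of \cref{thm:main} hold for $\Gamma$ and all sufficiently large $k$.
\end{theorem}

Our starting point is the method of Yao \cite{Yao}, who constructed
generating pairs of $\SL_n(\Z)$ with small Kazhdan constants. He moves
one generator to infinity along a ray $a^Nb$, which preserves
generation. Relative ping-pong on a flag manifold then shows that a
prescribed subgroup becomes free, provided that the two limiting flags
satisfy a list of opposition conditions. We need all proper free
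factors to become free at once, and we must leave the Nielsen class. To
achieve this, we let one family of opposition conditions fail on
purpose.

The first $k-1$ generators will be a basis $a_1,\ldots,a_{k-2},u$ of a
free group $A$, where $u$ is a transvection. Put
$y=a_1^2\cdots a_{k-2}^2u^2$. The last generator $t$ goes to infinity
along polynomial rays on which the flags of $tut^{-1}$ and of its
conjugate by $y$ remain incident. This incidence forces finite index by
a theorem of Venkataramana \cite{Venkataramana}, and congruence
conditions then give generation; the two tools were combined in this
way by Gelander and Meiri \cite{GelanderMeiri}. On the other hand, the
incidence obstructs ping-pong only at the subwords $t^{-1}y^jt$, which
cannot occur in a proper free factor. The use of such blocking words
comes from Minsky \cite{Minsky}. The main work is to find enough
integral points on the incidence hypersurface, and to show that this
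hypersurface contains flags transverse to the limit set of $A$.

\Cref{sec:blocking} treats the blocking words, and
\cref{sec:flags} contains the ping-pong argument. The polynomial rays
are constructed in \cref{sec:rays}. We choose the first $k-1$
generators in \cref{sec:admissible} and the last one in
\cref{sec:last}. Generation is established in \cref{sec:generation},
and the two theorems are deduced in \cref{sec:proof}.

\section{A blocking word for proper free factors}\label{sec:blocking}

We begin with the combinatorial part of the argument. Let $k\geq3$ and
put $\omega=x_1^2x_2^2\cdots x_{k-1}^2$.

\begin{lemma}\label{lem:blocking}
Suppose that a cyclically reduced word $w\in F_k$, read cyclically,
contains $x_k^{-1}\omega^jx_k$ for some $j\neq0$. Then $w$ lies in no
proper free factor of $F_k$.
\end{lemma}

\begin{proof}
The Whitehead graph of $w$ has the $2k$ letters as vertices, with an
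edge from $p^{-1}$ to $q$ whenever $pq$ occurs cyclically in $w$. If $w$
lies in a proper free factor, this graph is disconnected or has a cut
vertex. This is Whitehead's lemma; see
\cite{Stallings,HeusenerWeidmann}.

Let $w$ be a counterexample of minimal length. The given subword
contributes the cycle
\[
 x_k,\ x_1,\ x_1^{-1},\ x_2,\ x_2^{-1},\ \ldots,\
 x_{k-1},\ x_{k-1}^{-1},\ x_k,
\]
which visits every vertex except $x_k^{-1}$. If $x_k^{-1}$ had two
distinct neighbors, the graph would be connected without cut vertices.
So it has exactly one neighbor $q$. This means that every $x_k$ in $w$
is followed by $q$, and every $x_k^{-1}$ is preceded by $q^{-1}$. We
have $q\neq x_k^{-1}$ because $w$ is cyclically reduced, and $q\neq x_k$
because $w$ is not a power of $x_k$.

The automorphism $x_k\mapsto x_kq^{-1}$ deletes these occurrences of
$q^{\pm1}$. Nothing else cancels, since the word $\alpha$ in a subword
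$x_kq\alpha q^{-1}x_k^{-1}$ is nonempty. The resulting cyclic word is
shorter, lies in a proper free factor, and still contains
$x_k^{-1}\omega^jx_k$. This contradicts minimality.
\end{proof}

\section{Rank-one limits and restricted ping-pong}\label{sec:flags}

Here we prove a version of relative ping-pong in which some transitions
are excluded. The integer $n\geq3$ is fixed from now on.

\subsection{Flags and proximality}

Let $\cF$ be the manifold of line--hyperplane flags in $\R^n$. Its
points are written $[v,\theta]$, where $v$ is a nonzero vector and
$\theta$ is a nonzero covector with $\theta(v)=0$. Thus
$g[v,\theta]=[gv,\theta g^{-1}]$. We write $[v_P,\theta_P]$ for a
representative of a flag $P$. Flags $P,Q$ are \emph{opposite} if
$\theta_P(v_Q)\theta_Q(v_P)\neq0$.

Norms are Euclidean or operator norms, and $v\otimes\theta$ is the
operator $w\mapsto\theta(w)v$. We say that $g$ is
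\emph{$\eps$-close} to $v\otimes\theta$ if, after both are scaled to
norm one and a sign is chosen, their difference has norm at most
$\eps$. Put
\[
 \tau(g)=\frac{\|\wedge^2g\|}{\|g\|^2}\leq1.
\]
This is the ratio of the second singular value to the first, so
$\tau(g)\leq\eps$ in the situation just described.

An invertible matrix $g$ is \emph{proximal} if it has exactly one
eigenvalue of maximal modulus, counted with multiplicity. Equivalently,
$\lim_j\tau(g^j)^{1/j}<1$. It is \emph{biproximal} if $g$ and $g^{-1}$
are proximal.

We write $t_N\to(P,Q)$ if
\[
 [t_N]\longrightarrow[v_P\otimes\theta_Q],
 \qquad
 [t_N^{-1}]\longrightarrow[v_Q\otimes\theta_P]
\]
in the projective space of matrices. In this case $t_N^{-1}R\to Q$ for
every flag $R$ opposite to $P$.

\subsection{Products of almost rank-one matrices}

The next estimate is of a standard kind; compare \cite{AMS}.

\begin{lemma}\label{lem:products}
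Let $0<\delta\leq1$ and $\eps<\delta^2/16$. Let $g_i,h_i\in\GL_n(\R)$,
where $g_i$ is $\eps$-close to $v_i\otimes\theta_i$ and
$\|v_i\|=\|\theta_i\|=1$. Assume that
\[
 |\theta_i(h_iv_{i+1})|\geq\delta\|h_i\|\qquad(1\leq i<l),
\]
and put $g=g_1h_1g_2\cdots h_{l-1}g_l$. Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g$ is $(16\eps/\delta)$-close to $v_1\otimes\theta_l$.
\item $\tau(g)\leq\prod_{i=1}^l16\delta^{-2}\tau(g_i)$.
\item If also $|\theta_l(h_lv_1)|\geq\delta\|h_l\|$, then $gh_l$ is
proximal.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale all $g_i,h_i$ to norm one. Put $G_i=g_ih_i\cdots g_l$ and
$\eta=4\eps/\delta\leq\delta/4$, and let $\pi_i$ be the orthogonal
projection onto $v_i^\perp$. We claim that
$\|\pi_iG_i\|\leq\eta\|G_i\|$. This is clear for $i=l$. If it holds for
$i+1$, then
\[
 \|\theta_ih_iG_{i+1}\|
 \geq\bigl(\delta(1-\eta)-\eta\bigr)\|G_{i+1}\|
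 \geq\tfrac\delta2\|G_{i+1}\|.
\]
It follows that $\|G_i\|\geq\frac\delta4\|G_{i+1}\|$ and
$\|\pi_iG_i\|\leq\eps\|G_{i+1}\|\leq\eta\|G_i\|$, as claimed.

The same argument for the transposes shows that the restriction of $g$
to $\ker\theta_l$ has norm at most $\eta\|g\|$. Hence $g/\|g\|$ is within
$2\eta$ of a multiple of $v_1\otimes\theta_l$, which gives (i). We have
also shown that $\|g\|\geq(\delta/4)^{l-1}$. Together with
submultiplicativity of $\|\wedge^2\cdot\|$, this gives (ii). Under the
hypothesis of (iii), part (ii) applies to $(gh_l)^{j-1}g$ for every
$j\geq1$. Thus $\tau((gh_l)^j)$ decays exponentially.
\end{proof}

\subsection{Relative ping-pong with excluded transitions}

Call a countably infinite group $A<\GL_n(\R)$ \emph{contracting} if
$\tau(\alpha)\to0$ as $\alpha$ leaves every finite subset of $A$. Every
limit of $\alpha_j/\|\alpha_j\|$ along distinct elements of $A$ then has
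the form $w\otimes\psi$. The points $[w]$ and $[\psi]$ obtained in this
way form compact $A$-invariant sets
\[
 \Lambda(A)\subset\PP(\R^n),\qquad
 \Lambda^*(A)\subset\PP((\R^n)^*).
\]

\begin{definition}[Transverse flags]
A flag $[v,\theta]$ is \emph{transverse} to $A$ if $\theta(w)\neq0$ for
all $[w]\in\Lambda(A)$ and $\psi(v)\neq0$ for all
$[\psi]\in\Lambda^*(A)$. The open set of such flags is denoted by
$\Omega(A)$.
\end{definition}

The following proposition takes the place of the relative ping-pong
criterion in \cite[Section~3]{Yao}.

\begin{proposition}\label{prop:pingpong}
Let $A$ be contracting, let $Y<A$, and let $P,Q\in\Omega(A)$. Assume
that, for $\alpha\in A$,
\begin{align}
 \theta_P(\alpha v_P)&\neq0\quad\text{if }\alpha\notin Y,
 \label{eq:PP}\\
 \theta_Q(\alpha v_Q)&\neq0\quad\text{if }\alpha\neq1,
 \label{eq:QQ}\\
 \theta_P(\alpha v_Q)\,\theta_Q(\alpha v_P)&\neq0
 \quad\text{for every }\alpha.\label{eq:PQ}
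\end{align}
Let $t_N\to(P,Q)$. Then, for all sufficiently large $N$, every product
\[
 t_N^{\sigma_1}\alpha_1\cdots t_N^{\sigma_l}\alpha_l
 \qquad(l\geq1,\ \sigma_i=\pm1,\ \alpha_i\in A)
\]
is proximal, provided that $\alpha_i\neq1$ whenever
$(\sigma_i,\sigma_{i+1})=(1,-1)$ and $\alpha_i\notin Y$ whenever
$(\sigma_i,\sigma_{i+1})=(-1,1)$. Here $\sigma_{l+1}=\sigma_1$.
\end{proposition}

\begin{proof}
Use unit representatives. There is $\delta>0$ such that every pairing
$\theta(\alpha v)$ occurring in \eqref{eq:PP}--\eqref{eq:PQ} has modulus
at least $\delta\|\alpha\|$. Otherwise
$\theta(\alpha_jv)/\|\alpha_j\|\to0$ along distinct elements $\alpha_j$.
A limit $w\otimes\psi$ would then satisfy $\theta(w)\psi(v)=0$, contrary
to transversality.

Fix $0<\eps<\delta^2/16$. For large $N$, the matrices $t_N$ and
$t_N^{-1}$ are $\eps$-close to $v_P\otimes\theta_Q$ and
$v_Q\otimes\theta_P$, respectively. The transition $t_N^{-1}\alpha t_N$
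involves the pairing \eqref{eq:PP}, the transition $t_N\alpha t_N^{-1}$
involves \eqref{eq:QQ}, and the other two involve \eqref{eq:PQ}. Now
apply \cref{lem:products}(iii).
\end{proof}

\section{Polynomial rays and the incidence hypersurface}\label{sec:rays}

For a biproximal matrix $x\in\GL_n(\Q)$, define
\[
 Z(x)=\bigl\{[v,\theta]\in\cF:
 \theta(xv)=0,\ xv\notin\R v,\ \theta x\notin\R\theta\bigr\}.
\]
Note that $gZ(x)=Z(gxg^{-1})$. We study the integral matrices which
carry a given rational flag into $Z(x)$. The principal congruence
subgroup of level $M$ is denoted by $\SL_n(\Z,M)$.

\subsection{Geometry of the hypersurface}

\begin{lemma}\label{lem:Z}
The set $Z(x)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is the set of real points of a smooth irreducible variety, and
rational flags are dense in it. Its projections to $\PP(\R^n)$ and
$\PP((\R^n)^*)$ have dense images. Its closure contains every flag with
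$\theta(xv)=0$ and $xv\notin\R v$.
\item If a matrix $g$ satisfies $\theta(gv)=0$ for all
$[v,\theta]\in Z(x)$, then $g\in\Span(I,x)$.
\item Let $R=[v',\theta']\in Z(x)$. The flags $[v,\theta]\in Z(x)$ which
are opposite to $R$ and satisfy
\begin{equation}\label{eq:generic}
 \theta'(v)\,\theta(xv')\neq\theta(v')\,\theta'(xv)
\end{equation}
form a dense open subset of $Z(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x$ has two distinct simple eigenvalues, each complex eigenspace
has dimension at most $n-2$. Let $W\subset\PP^{n-1}$ be the complement of
the set of eigenlines. The flags with $\theta(xv)=0$ and $[v]\in W$ form
a $\PP^{n-3}$-bundle $B$ over $W$, which is Zariski locally trivial over
$\Q$. Hence $B$ is smooth and irreducible of dimension $2n-4$, rational
points are dense in $B(\R)$, and proper subvarieties are nowhere dense
in $B(\R)$. The flags for which $\theta$ is an eigencovector form a
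variety of dimension at most $2n-5$. Thus $Z(x)$ is open and dense in
$B(\R)$. The roles of $v$ and $\theta$ can be exchanged, and (i)
follows.

In (ii), the identity extends to $B(\mathbb C)$. Therefore
$gv=p(v)v+q(v)xv$ with regular functions $p,q$ on $W$. The complement of
$W$ has codimension at least two, so $p$ and $q$ are constant.

For (iii), it is enough to check that each of the required inequalities
holds somewhere on $B$. This is clear for $\theta'(v)\neq0$. For the
others, choose $v\in\ker\theta'$ with $\theta'(xv)\neq0$. Since
$\theta'(xv')=0$, the vectors $v,v'\in\ker\theta'$ are independent, and
hence so are $v,v',xv$. Choose $\theta$ vanishing on $v$ and $xv$, with
$\theta(v')\neq0$. Then \eqref{eq:generic} holds as well.
\end{proof}

\subsection{Heisenberg coordinates}\label{sec:coordinates}

Let $\xi=[v,\theta]\in Z(x)$ be rational. Choose a rational basis
$f_1,\ldots,f_n$ with $f_1=v$, $f_2=xv$ and $f_n^*=\theta$. In this basis
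put
\[
 h(p,q,z)=\begin{pmatrix}1&p&z\\0&I&q\\0&0&1\end{pmatrix},
\]
where the row $p$ and the column $q$ are indexed by $2,\ldots,n-1$. Let
$\xi^-=[f_n,f_1^*]$. Every flag opposite to $\xi$ is uniquely of the form
\[
 h(p,q,z)\xi^-=[v',\theta'],\qquad
 v'=(z,q,1),\quad\theta'=(1,-p,pq-z).
\]
Since $xf_1=f_2$, expansion gives
\[
 \theta'(xv')=E(p,q)-zD(p,q),\qquad
 D(p,q)=p_2+\ell(q)+x_{nn},
\]
where $\ell(q)=\sum_{j=2}^{n-1}x_{nj}q_j$, and $E$ is a rational cubic
polynomial with leading form $(pq)\ell(q)$. The linear form $\ell$ is
nonzero because $\theta x\notin\R\theta$. Moreover,
$D(p,q)=\theta(xv')-\theta'(xv)$, so \eqref{eq:generic} says exactly that
$D(p,q)\neq0$.

Choose a rational column $q^*$ with $q_2^*\ell(q^*)\neq0$, and put
$p^*=(-\ell(q^*),0,\ldots,0)$. Then $D$ is constant in the direction
$(p^*,q^*)$, while
$
 \kappa=(p^*q^*)\ell(q^*)\neq0.
$
For $D(p,q)\neq0$, define
\[
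 z_N=\frac{E(p+Np^*,q+Nq^*)}{D(p,q)},\qquad
 h_N(p,q)=h(p+Np^*,q+Nq^*,z_N).
\]
These are polynomials in $N$, and
\begin{equation}\label{eq:cubic}
 z_N=\frac{\kappa N^3}{D(p,q)}+O(N^2),\qquad
 h_N(p,q)^{\pm1}=\pm z_N\,v\otimes\theta+O(N^2).
\end{equation}
The flags $h_N(p,q)\xi^-$ satisfy the incidence equation and converge to
$\xi$. Hence they belong to $Z(x)$ for large $N$. These statements are
locally uniform in $(p,q)$.

\subsection{Limits of integral points}

\begin{proposition}\label{prop:rays}
Let $y\in\GL_n(\Q)$ be biproximal, let $\xi_0$ be a rational flag, and
let $b\in\SL_n(\Z)$ and $M\geq1$. Suppose that the set
\[
 \cT=\{t\in b\SL_n(\Z,M):t\xi_0\in Z(y)\}
\]
is nonempty. Then, for every $P\in Z(y)$ and every $Q\in\cF$, there is a
sequence $t_N\in\cT$ with $t_N\to(P,Q)$.
\end{proposition}

\begin{proof}
Let $\cL\subset\cF\times\cF$ be the set of limits of sequences in $\cT$.
It is closed. We first show that
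\begin{equation}\label{eq:first-limits}
 (P,t^{-1}P)\in\cL\qquad(t\in\cT,\ P\in Z(y)).
\end{equation}
By \cref{lem:Z}, we may assume that $P$ is rational, is opposite to
$R=t\xi_0$, and satisfies \eqref{eq:generic} with $x=y$. Use the
coordinates of \cref{sec:coordinates} at $\xi=P$. Then
$R=h_0(p,q)\xi^-$ for rational $p,q$ with $D(p,q)\neq0$. The matrix
$h_N(p,q)h_0(p,q)^{-1}$ has determinant one, is a rational polynomial in
$N$, and equals $I$ at $N=0$. So it belongs to $\SL_n(\Z,M)$ for all
multiples $N$ of some positive integer. For large such $N$,
\[
 t_N=h_N(p,q)h_0(p,q)^{-1}t\in\cT.
\]
By \eqref{eq:cubic}, $t_N\to(P,t^{-1}P)$. This proves
\eqref{eq:first-limits}.

Next fix $t\in\cT$, put $x=t^{-1}yt$, and use the coordinates at
$\xi=\xi_0\in Z(x)$. Let $H$ be the stabilizer of $\xi_0$ in
$\SL_n(\Z,M)$. We claim that $HZ(x)$ is dense in $\cF$. The group $H$
contains $h(0,0,z^*)$ for some $z^*>0$, and it contains $h(Np^*,Nq^*,0)$
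for arbitrarily large $N$. Let $W$ be a closed ball in the
$(p,q)$-space on which $D\neq0$. For large such $N$ and all
$(p,q)\in W$, the set $HZ(x)$ contains
\[
 h(Np^*,Nq^*,0)^{-1}h_N(p,q)\xi^-=h(p,q,z_N-Np^*q)\xi^-.
\]
The function $D$ is not constant on $W$. By \eqref{eq:cubic}, the last
coordinate therefore sweeps out an interval of length greater than
$z^*$ when $N$ is large. Thus, for every $z\in\R$, there is $(p,q)\in W$
with $h(p,q,z)\xi^-\in HZ(x)$. Since $W$ is arbitrary, the claim follows.

Finally, let $Q=ht^{-1}P'$, where $h\in H$ and $P'\in Z(y)$. As
$th^{-1}\in\cT$, there is a sequence $t_N\to(P',Q)$ in $\cT$, by
\eqref{eq:first-limits}. If $P\in Z(y)$ is opposite to $P'$, the points
$(P,t_N^{-1}P)\in\cL$ converge to $(P,Q)$. Such flags $P$ are dense in
$Z(y)$ by \cref{lem:Z}(iii), and such flags $Q$ are dense in $\cF$ by the
claim. Hence $Z(y)\times\cF\subset\cL$.
\end{proof}

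\section{Admissible data and the first $k-1$ generators}
\label{sec:admissible}

Put $r=k-2\geq1$. For a rational flag $\xi_i=[v_i,\theta_i]$, we fix
primitive integral representatives and write
$T_i=I+v_i\otimes\theta_i\in\SL_n(\Z)$.

Matrices $g_1,\ldots,g_r\in\GL_n(\Q)$ and $b\in\SL_n(\Z)$, together with
rational flags $\xi_1,\ldots,\xi_r$, will be called \emph{admissible
data} if:
\begin{enumerate}
\item the $2r$ flags $\xi_i,g_i\xi_i$ are pairwise opposite;
\item the vector $w_*=b^{-1}g_1v_1$ lies on none of their $2r$ lines.
\end{enumerate}
If $g$ is not scalar, the flags $\xi$ opposite to $g\xi$ form a nonempty
Zariski open set. For nonscalar $g_i$, condition (1) can therefore be
met by choosing the $\xi_i$ one at a time.

Given admissible data, positive integers $L_1,\ldots,L_r,m$, and a
further rational flag $\xi_0$, set
\begin{equation}\label{eq:notation}
\begin{gathered}
 a_i=g_iT_i^{L_i},\qquad
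 A_0=\langle a_1,\ldots,a_r\rangle,\qquad
 y_0=a_1^2\cdots a_r^2,\\
 u=T_0^m,\qquad
 A=\langle A_0,u\rangle,\qquad
 y=y_0u^2.
\end{gathered}
\end{equation}
We also need two compact sets, which do not depend on $m$:
\[
 K=\overline{\{[\alpha v_0]:1\neq\alpha\in A_0\}},\qquad
 K^*=\overline{\{[\theta_0\alpha]:\alpha\in A_0\}}.
\]

\begin{lemma}\label{lem:schottky}
For any admissible data, there are $L_0$, $\delta_1>0$ and a nonempty
open set $\cO\subset\cF$ such that the following hold whenever all
$L_i\geq L_0$ and $\xi_0\in\cO$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For large $m$, the group $A$ is contracting and is free with basis
$a_1,\ldots,a_r,u$. Every element of $A$ which is not conjugate in $A$
to a power of $u$ is biproximal.
\item $|\theta_0(\alpha v_0)|\geq
\delta_1\|\theta_0\|\|\alpha\|\|v_0\|$ for $1\neq\alpha\in A_0$.
\item The sets $K$ and $K^*$ have zero one-dimensional Hausdorff
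measure.
\item The set $\cO$ meets $Z(b^{-1}y_0b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a vector $v_*$ outside $\ker(\theta_rb)$, outside the hyperplanes
of the $2r$ flags, and outside each plane spanned by $w_*$ and one of
their lines. By condition (2), the plane $\Span(v_*,w_*)$ contains none
of these lines. Hence there is a covector $\theta_*$ vanishing on this
plane such that $[v_*,\theta_*]$ is opposite to all $2r$ flags. Let $\cO$
be a small neighborhood of $[v_*,\theta_*]$. Choose $0<\delta\leq1$
bounding below the moduli of all pairings of unit representatives
between two of the $2r$ flags, or between one of them and a flag in
$\cO$. Put $\eps=\delta^3/(64r)$.

For large $L_i$, the matrices $a_i$ and $a_i^{-1}$ are $\eps$-close to
$g_iv_i\otimes\theta_i$ and $v_i\otimes\theta_ig_i^{-1}$, respectively.
For large $m$, every $u^e$ with $e\neq0$ is $\eps$-close to
$v_0\otimes\theta_0$. Regard $a_i^{\pm1}$ and these $u^e$ as letters.
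Call a word $s_1\cdots s_l$ reduced if no two adjacent letters are
mutually inverse or are both powers of $u$. \Cref{lem:products} applies
to every nonempty reduced word, with $h_i=I$. It gives
\begin{equation}\label{eq:tau-word}
 \tau(s_1\cdots s_l)\leq\prod_i16\delta^{-2}\tau(s_i)\leq(4r)^{-l}.
\end{equation}
Thus $A$ is free on the stated basis. Since $\tau(u^e)\to0$ as
$|e|\to\infty$, it is contracting. The last assertion of (i) follows from
\cref{lem:products}(iii), applied to cyclically reduced words.

By \cref{lem:products}(i), a reduced word is $(\delta^2/4)$-close to the
rank-one operator formed from the vector of its first letter and the
covector of its last. This proves (ii) with $\delta_1=\delta^2/2$. It
also gives $\|\beta\beta'\|\geq\frac\delta2\|\beta\|\|\beta'\|$ whenever
$\beta\beta'$ is reduced.

Now let $\beta\in A_0$ have length $l\geq1$, let $\beta\beta'\in A_0$ be
reduced, and put $w=\beta'v_0$. By (ii) and the last inequality,
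$\|\beta w\|\geq c\|\beta\|\|w\|$, where $c=\delta_1\delta/2$. For two such
vectors $w,w'$, we obtain
\[
 \frac{\|\beta w\wedge\beta w'\|}{\|\beta w\|\|\beta w'\|}
 \leq c^{-2}\tau(\beta)\leq c^{-2}(4r)^{-l}.
\]
Apart from finitely many points, $K$ is therefore covered by at most
$(2r)^l$ sets of diameter $O((4r)^{-l})$. The transposed argument applies
to $K^*$, proving (iii).

Finally, put $x=b^{-1}y_0b$. As $\min_iL_i\to\infty$, we have
$[y_0]\to[g_1v_1\otimes\theta_r]$, and hence $[xv_*]\to[w_*]$. If $L_0$ is
large, then $v_*$ and $xv_*$ are independent and are annihilated by a
covector $\theta$ with $[v_*,\theta]\in\cO$. Part (iv) follows from
\cref{lem:Z}(i).
\end{proof}

\section{Construction of the last generator}\label{sec:last}

Throughout this section, fix admissible data, exponents $L_i\geq L_0$,
and a rational flag
\begin{equation}\label{eq:xi0}
 \xi_0\in\cO\cap Z(b^{-1}y_0b).
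\end{equation}
Only $m$ varies in \eqref{eq:notation}. We verify the hypotheses of
\cref{prop:pingpong,prop:rays}.

\subsection{A transverse flag on the hypersurface}

Let $K_\eta$ and $K^*_\eta$ be the closed $\eta$-neighborhoods of $K$ and
$K^*$.

\begin{lemma}\label{lem:limit-sets}
For every $\eta>0$ and all sufficiently large $m$,
\[
 \Lambda(A)\subset\{[v_0]\}\cup\bigcup_{e\in\Z}u^eK_\eta,
 \qquad
 \Lambda^*(A)\subset K^*_\eta.
\]
\end{lemma}

\begin{proof}
Let $w\otimes\psi$ be a normalized limit of distinct elements
$\alpha_j\in A_0$. By \cref{lem:schottky}(ii),
$\theta_0(w)\psi(v_0)\neq0$. Thus $[w]=\lim[\alpha_jv_0]\in K$, and
similarly $[\psi]\in K^*$.

Every element of $A\setminus A_0$ has the form $\alpha h\alpha'$, where
$\alpha,\alpha'\in A_0$ and the reduced word $h$ begins and ends with a
power of $u$. Apply \cref{lem:products}(i) to $h$, taking the powers of
$u$ as the $g_i$ and the intervening elements of $A_0$ as the $h_i$. It
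shows that $h$ is $O(1/m)$-close to $v_0\otimes\theta_0$, uniformly in
$h$. By \cref{lem:schottky}(ii), $\alpha h\alpha'$ is then
$O(1/m)$-close to $\alpha v_0\otimes\theta_0\alpha'$, again uniformly.
This proves the second inclusion.

Let $A'$ be the set of elements whose reduced word does not begin with
a power of $u$. The preceding estimates show, for large $m$, that limits
of distinct elements of $A'$ have image in $K_\eta$. They also give
$c>0$ with $\|\theta_0g\|\geq c\|g\|$ for all $g\in A'$. Every element of
$A$ is of the form
\[
 u^eg=g+em\,v_0\otimes\theta_0g\qquad(e\in\Z,\ g\in A').
\]
Along a subsequence of any sequence of distinct elements, either $e$ is
constant or $|e|\to\infty$. The image of the limit lies in $u^eK_\eta$ in
the first case, and is $[v_0]$ in the second.
\end{proof}

\begin{proposition}\label{prop:transverse}
For all sufficiently large $m$, the set $Z(y)$ meets $\Omega(A)$.
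\end{proposition}

\begin{proof}
Choose a covector $\varphi_0\notin\R\theta_0$ with $\varphi_0(v_0)=0$, and
put $f=\varphi_0/\theta_0$. By \cref{lem:schottky}(ii), this function on
projective space is smooth near $K$. Hence $f(K)\subset\R$ is a compact
null set. For $e\in\Z$, define
\[
 f_e(v)=\Bigl(1-\frac e2\Bigr)f(y_0^{-1}v)+\frac e2f(v).
\]
The functions $f(y_0^{-1}v)$ and $f(v)$ have poles along different
hyperplanes, since $\theta_0(y_0^{-1}v_0)\neq0$. Thus each $f_e$ is a
nonconstant rational function, and $f_e^{-1}(f(K))$ is null. By
\cref{lem:schottky}(iii), the union of the hyperplanes $\ker\psi$,
$[\psi]\in K^*$, is also null. We can therefore fix $v$, independently of
$m$, outside this union and satisfying
\[
 \lambda:=\tfrac12\bigl(f(y_0^{-1}v)-f(v)\bigr)\neq0,
 \qquad
 f_e(v)\notin f(K)\quad(e\in\Z).
\]
The numbers $f_e(v)=f_0(v)-e\lambda$ form a closed subset of $\R$. Choose
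$\eta>0$ so small that $f$ is defined on $K_\eta$, that $f(K_\eta)$ has
positive distance from this subset, and that no element of $K^*_\eta$
annihilates $v$.

Since $\lambda\neq0$, the vectors $v_0,v,y_0^{-1}v$ are independent. Let
$\chi$ be a covector taking the values $1,0,0$ on them, and put
\[
 \varphi=\varphi_0-f_0(v)\theta_0+\frac\lambda m\chi.
\]
Then $\varphi(v_0)=\lambda/m\neq0$, and consequently
\begin{equation}\label{eq:phi-u}
 \varphi u^e=\varphi_0-f_e(v)\theta_0+\frac\lambda m\chi
 \qquad(e\in\Z).
\end{equation}
For large $m$, none of these covectors vanishes at any point of
$K_\eta$. By \cref{lem:limit-sets}, $\varphi$ has no zero on $\Lambda(A)$.
Since $\Lambda(A)$ is invariant, the same holds for
$\theta=\varphi y_0^{-1}$.

The cases $e=0$ and $e=2$ of \eqref{eq:phi-u} give
\[
 \theta(v)=\varphi(y_0^{-1}v)=0,\qquad
 \theta(yv)=\varphi(u^2v)=0.
\]
Thus $[v,\theta]$ is a flag, and it lies in $\Omega(A)$ for large $m$.
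Moreover $yv\notin\R v$, because $u^2v\in\Span(v,v_0)$ is not a multiple
of $y_0^{-1}v$. As $\Omega(A)$ is open, \cref{lem:Z}(i) completes the
proof.
\end{proof}

\subsection{An initial integral point}

\begin{lemma}\label{lem:initial}
There is $M_0\geq2$ with the following property. If $M$ is a positive
multiple of $M_0$ and $m=M^j$ with $j$ sufficiently large, then
$t\xi_0\in Z(y)$ for some $t\in b\SL_n(\Z,M)$.
\end{lemma}

\begin{proof}
Write $b\xi_0=[v',\theta']$ with primitive integral representatives. By
\eqref{eq:xi0}, this flag lies in $Z(y_0)$. Extend $\theta'$ to a basis of
the lattice of integral covectors annihilating $v'$. Some other member
$\psi$ of this basis satisfies $\psi(y_0v')\neq0$. We have
$yv'=y_0v'+mw$, where $w=2\theta_0(v')y_0v_0$. Put
\[
 \mu=\frac{\psi(w)}{\psi(y_0v')},\qquad
 \nu=\frac{\theta'(w)}{\psi(y_0v')},\qquad
 \theta'_m=(1+m\mu)\theta'-m\nu\psi.
\]
Then $\theta'_m(v')=\theta'_m(yv')=0$. The expressions $yv'\wedge v'$ and
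$\theta'_my\wedge\theta'_m$ are polynomials in $m$ which are nonzero at
$m=0$. Hence $[v',\theta'_m]\in Z(y)$ for large $m$.

If $\nu=0$, take $t=b$. Otherwise let $M_0$ be divisible by the
denominators of $\mu,\nu$ and by the numerator of $\nu$. For $j\geq2$, the
pair $(1+m\mu,-m\nu)$ is integral and congruent to $(1,0)$ modulo $M$.
Its entries are coprime, since every prime factor of $m\nu$ divides $M$.
It is therefore the first row of a matrix in $\SL_2(\Z,M)$. Complete our
basis to a basis of $(\Z^n)^*$. Let this matrix act on $\theta',\psi$,
and fix the other basis elements. We obtain $g\in\SL_n(\Z,M)$ with
$g[v',\theta']=[v',\theta'_m]$, and we take $t=gb$.
\end{proof}

\subsection{Injectivity on proper free factors}

\begin{proposition}\label{prop:construction}
Let $M$ be a positive multiple of $M_0$, and let $m=M^j$ with $j$
sufficiently large. There is $t\in b\SL_n(\Z,M)$ with $t\xi_0\in Z(y)$
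such that the homomorphism
\[
 \rho:F_k\to\GL_n(\Q),\qquad
 (x_1,\ldots,x_k)\mapsto(a_1,\ldots,a_r,u,t),
\]
has the following property. Every element of a proper free factor
either is conjugate to a power of $x_{k-1}$ or has proximal image. In
particular, $\rho$ is injective on every proper free factor.
\end{proposition}

\begin{proof}
The element $y$ is not a proper power in the free group $A$, so its
centralizer in $A$ is $Y=\langle y\rangle$. If $\alpha\in A\setminus Y$,
then $\alpha\notin\Span(I,y)$. By \cref{lem:Z}, the equation
$\theta(\alpha v)=0$ defines a nowhere dense subset of $Z(y)$.
\Cref{prop:transverse} and Baire's theorem give
$P\in Z(y)\cap\Omega(A)$ satisfying \eqref{eq:PP}. By
\eqref{eq:tau-word}, no nontrivial element of $A$ is scalar. A second
application of Baire's theorem therefore gives $Q\in\Omega(A)$ satisfying
\eqref{eq:QQ} and \eqref{eq:PQ}.

By \cref{lem:initial,prop:rays}, there are $t_N\in b\SL_n(\Z,M)$ with
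$t_N\xi_0\in Z(y)$ and $t_N\to(P,Q)$. Let $t=t_N$, where $N$ is large
enough for \cref{prop:pingpong}.

Let $w$ lie in a proper free factor. After conjugation, we may assume
that it is cyclically reduced. If it does not involve $x_k$, apply
\cref{lem:schottky}(i). Otherwise, note that $\rho$ maps
$\langle x_1,\ldots,x_{k-1}\rangle$ isomorphically onto $A$, and that
$\rho(\omega)=y$. By \cref{lem:blocking}, the image of a cyclic
permutation of $w$ is one of the products allowed in
\cref{prop:pingpong}. Hence $\rho(w)$ is proximal.
\end{proof}

\section{Finite index and generation}\label{sec:generation}

It remains to choose the data so that $\rho$ has the required image. We
use the congruence subgroup property for $\SL_n(\Z)$ \cite{BMS} and the
following facts about a subgroup $H<\SL_n(\Z)$; see
\cite[Section~2]{GelanderMeiri} and the sources indicated.
\begin{enumerate}[label=\textup{(\alph*)}]
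\item If $H$ maps onto $\SL_n(\mathbb F_p)$ for a prime $p\geq5$, then $H$
is Zariski dense \cite{LubotzkyOne}.
\item If $H$ is Zariski dense, then its closure in $\SL_n(\widehat\Z)$ is
open \cite{Weisfeiler}.
\item If $H$ maps onto $\SL_n(\Z/4\Z)$ and onto $\SL_n(\mathbb F_p)$ for
every odd prime $p$, then $H$ is profinitely dense.
\item Suppose that $H$ is Zariski dense and contains a transvection $u_1$
and a unipotent element $u_2$ with $\langle u_1,u_2\rangle\cong\Z^2$. Then
$H$ has finite index \cite{Venkataramana}.
\end{enumerate}

\begin{lemma}\label{lem:finite-index}
Let $\rho$ be as in \cref{prop:construction}. If
$H=\rho(F_k)\cap\SL_n(\Z)$ is Zariski dense in $\SL_n$, then it has finite
index in $\SL_n(\Z)$.
\end{lemma}

\begin{proof}
Write $tut^{-1}=I+X$, where $X=v\otimes\theta$ and $[v,\theta]\in Z(y)$.
Some positive power of $y(I+X)y^{-1}$ is integral. Write it as $I+X'$,
where $X'=yv\otimes\theta'$. Both matrices belong to $H$, and $XX'=0$
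because $\theta(yv)=0$.

If $X'X=0$, the two transvections commute. They generate $\Z^2$ since
$v$ and $yv$ are independent. Otherwise their commutator is the
transvection
\[
 I-X'X=I-\theta'(v)\,yv\otimes\theta,
\]
which generates $\Z^2$ together with $I+X$. In both cases (d) applies.
\end{proof}

\subsection{Explicit data for $\SL_n(\Z)$}

Let $e_1,\ldots,e_n$ be the standard basis. Define $c\in\SL_n(\Z)$ by
$ce_i=e_{i+1}$ for $i<n$ and $ce_n=(-1)^{n-1}e_1$. Put
\[
 g_1=\cdots=g_r=c,\qquad
 b=I+e_1\otimes e_n^*,\qquad
 \xi_1=[e_1+2e_{n-1},\,e_n^*].
\]
The flag $c\xi_1=[e_2+2e_n,\,e_1^*]$ is opposite to $\xi_1$, and
$w_*=-2e_1+e_2+2e_n$ lies on neither of their lines. A generic choice of
the remaining rational flags $\xi_i$ gives admissible data.

Fix exponents $L_i\geq L_0$, and write $a=a_1=cT_1^{L_1}$. Then
\begin{equation}\label{eq:a}
 ae_i=e_{i+1}\quad(i<n),\qquad
 \tr a=2L_1,\qquad\tr a^{-1}=(-1)^nL_1.
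\end{equation}
By \cref{app:companion}, the first of these properties implies
$\langle a,b\rangle=\SL_n(\Z)$.

The matrix $a$ has a cyclic vector and a cyclic covector. By
\cref{lem:Z}(i) and \cref{lem:schottky}(iv), we may choose $\xi_0$ in
\eqref{eq:xi0} so that $v_0$ and $\theta_0$ are both cyclic for $a$.

\begin{proposition}\label{prop:SL}
For these data and every sufficiently divisible $M$, the homomorphism
of \cref{prop:construction} has image $\SL_n(\Z)$.
\end{proposition}

\begin{proof}
Let $M$ be divisible by $M_0$ and by the nonzero integers
\[
\begin{gathered}
 4L_1(2^n-1),\qquad\theta_0(av_0)\,\theta_0(a^{-1}v_0),\\
 \det(v_0,av_0,\ldots,a^{n-1}v_0),\qquad
 \det(\theta_0,\theta_0a,\ldots,\theta_0a^{n-1}).
\end{gathered}
\]
Put $H=\rho(F_k)<\SL_n(\Z)$. Since $t\equiv b\pmod M$ and
$\langle a,b\rangle=\SL_n(\Z)$, the group $H$ maps onto $\SL_n(\Z/M\Z)$.

Let $p\nmid M$ be prime, so that $p$ is odd and $p\nmid m$. Let
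$G<\SL_n(\mathbb F_p)$ be generated by the transvections $a^iua^{-i}$,
$i\in\Z$. A nonzero $G$-invariant subspace is not annihilated by all the
$\theta_0a^{-i}$, so it contains some $a^iv_0$. Since
$\theta_0(a^{\pm1}v_0)\not\equiv0$, it then contains $a^{i\pm1}v_0$, and so
it is the whole space. Thus $G$ is irreducible.

By McLaughlin's theorem \cite{McLaughlin}, an irreducible subgroup of
$\SL_n(\mathbb F_p)$ generated by transvections, with $p$ an odd prime,
is either $\SL_n(\mathbb F_p)$ or a symplectic group. In the second case
$n$ is even. As $a$ normalizes $G$, it multiplies the symplectic form by
a scalar $\mu$, and $\mu^n=1$. Then $\tr a=\mu\tr a^{-1}$. By
\eqref{eq:a}, this forces $p\mid L_1(2^n-1)$, a contradiction. Hence $H$
maps onto $\SL_n(\mathbb F_p)$.

By (a) and (c), the group $H$ is Zariski dense and profinitely dense. It
has finite index by \cref{lem:finite-index}, so $H=\SL_n(\Z)$.
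\end{proof}

\subsection{Other subgroups of $\GL_n(\Q)$}

\begin{proposition}\label{prop:general}
Let $\Gamma$ be as in \cref{thm:general}, and let $k$ be sufficiently
large. There are admissible data and exponents $L_i\geq L_0$ such that,
for every sufficiently divisible $M$, the homomorphism of
\cref{prop:construction} has image $\Gamma$.
\end{proposition}

\begin{proof}
The group $\Gamma_0=\Gamma\cap\SL_n(\Z)$ contains some $\SL_n(\Z,q)$.
Choose finite generating sets $S_0$ of $\Gamma_0$ and $S$ of $\Gamma$
consisting of nonscalar matrices, and suppose that $r\geq2|S_0|+|S|$. Let
$g_1,\ldots,g_r$ list $S_0$, then $S_0$ again, and then $S$ with
repetitions as needed. Choose flags satisfying condition (1). Every line
has an infinite $\Gamma_0$-orbit, so condition (2) holds for some
$b\in\Gamma_0$.

Fix a prime $p\geq5$ not dividing $q$, and take all $L_i$ divisible by
$pq$. Then $T_i^{L_i}\in\Gamma_0$. The $a_i$ in the first block generate a
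subgroup of $\Gamma_0$ which maps onto $\SL_n(\mathbb F_p)$. By (a) and
(b), its profinite closure contains some $\SL_n(\Z,q')$. Choose the
exponents in the second block divisible by $q'$ as well. The first two
blocks then generate a profinitely dense subgroup of $\Gamma_0$.

Let $M$ be divisible by $qM_0$. Then $u,t\in\Gamma_0$, so
$\rho(F_k)<\Gamma$. The subgroup $\rho(F_k)\cap\Gamma_0$ is profinitely
dense in $\Gamma_0$ and has finite index by \cref{lem:finite-index}. It
therefore equals $\Gamma_0$. In particular, $\rho(F_k)$ contains every
$T_i^{L_i}$, and hence every $g_i$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of \cref{thm:main,thm:general}]
Use the data of \cref{prop:SL} for $\Gamma=\SL_n(\Z)$, and those of
\cref{prop:general} otherwise. For every sufficiently divisible $M$,
\cref{prop:construction} gives an epimorphism $\rho_M:F_k\to\Gamma$
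which is injective on every proper free factor. A primitive element
generates such a factor, so $\rho_M$ is irreducible. It remains to
distinguish infinitely many $T$-systems.

Put $u_M=\rho_M(x_{k-1})$. This transvection generates a distorted cyclic
subgroup of $\Gamma$, since a power of it is central in an integral
Heisenberg subgroup of $\Gamma$. A proximal element $g$ is undistorted,
since $\|g^j\|\|g^{-j}\|$ grows exponentially. By
\cref{prop:construction}, the distorted elements among the images of
primitive elements are therefore exactly the conjugates of
$u_M^{\pm1}$. Thus the $T$-system of $\rho_M$ determines the
$\Aut(\Gamma)$-orbit of $\{u_M,u_M^{-1}\}$.

Let $\iota(M)$ be the least index of a normal subgroup of $\Gamma$ not
containing $u_M$. It is finite by residual finiteness, and it depends
only on the $T$-system of $\rho_M$. Fix $q\geq1$ with $T_0^q\in\Gamma$. If
$q\cdot s!$ divides $M$, then $u_M$ is an $s!$-th power in $\Gamma$, so
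$\iota(M)>s$. Since $s$ is arbitrary, the $\rho_M$ lie in infinitely many
$T$-systems, and hence in infinitely many Nielsen classes.
\end{proof}

\appendix

\section{The companion matrix calculation}\label{app:companion}

Let $a\in\SL_n(\Z)$ satisfy $ae_i=e_{i+1}$ for $i<n$, and let
$b=I+E_{1,n}$. We check that $G=\langle a,b\rangle$ equals $\SL_n(\Z)$.

The primitive covector $e_n^*a^{-1}$ annihilates $e_2,\ldots,e_n$, so it
equals $\pm e_1^*$. For $1\leq i\leq n-2$, it follows that
\[
 a(I+E_{i,n})a^{-1}=I\pm E_{i+1,1},\qquad
 [I+E_{i+1,1},\,I+E_{1,n}]=I+E_{i+1,n}.
\]
By induction, $G$ contains $I+E_{i,n}$ for all $i<n$. Conjugating by
powers of $a$, we see that $G$ contains
\[
 \{I+w\otimes\psi_j:w\in\Z^n,\ \psi_j(w)=0\},\qquad\psi_j=e_n^*a^j,
\]
for every $j$. For $0\leq j<n$, we have $\psi_j(e_i)=0$ if $i+j<n$ and
$\psi_j(e_i)=1$ if $i+j=n$. Hence $\psi_0,\ldots,\psi_{n-1}$ is a basis of
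$(\Z^n)^*$. The group $G$ contains all elementary matrices with respect
to the dual basis of $\Z^n$, so $G=\SL_n(\Z)$.

\end{document}
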